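\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\VV}{\mathcal V}
\newcommand{\sH}{\mathsf H}
\newcommand{\gA}{\mathfrak A}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gp}{\mathfrak p}
\newcommand{\vep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\st}{\operatorname{st}}

\begin{document}

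\title[Pure states, Lorentz covariance and Sol\`er's theorem]{Pure states, Lorentz covariance\\ and the scalars of quantum theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum logic leads to orthomodular spaces over an arbitrary division ring with involution. Sol\`er's theorem selects the real, complex and quaternionic Hilbert spaces among them, at the price of postulating an infinite orthonormal sequence. We replace this postulate by hypotheses on states and symmetries. An orthomodular space is a Hilbert space as soon as, in one pure normal state, one measurement has infinitely many possible outcomes. When the quotients in Born's formula depend only on rays, purity can be traded for relativity: one normal state and one Lorentz covariant four-momentum suffice. Galilei covariance does not suffice. In fact, a second countable locally compact group forces the Hilbert space structure through a covariant observable exactly when it is not amenable. The counterexamples are non-classical orthomodular spaces with a strong set of normal states and with observables of purely continuous spectrum.
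\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Ghiloni, Moretti and Perotti \cite{GMP} motivate their functional calculus in quaternionic Hilbert spaces by a trichotomy: the axioms of quantum logic leave room only for Hilbert spaces over $\R$, $\C$ and $\bH$. This trichotomy has two ingredients. The first is Piron's theorem \cite{Piron,MM}, which represents the propositions of a quantum system as the closed subspaces of an \emph{orthomodular space} over some division ring. The second is Sol\`er's theorem \cite{Soler,Holland}: an orthomodular space with an infinite orthonormal sequence is \emph{classical}, that is, a Hilbert space over $\R$, $\C$ or $\bH$. Keller \cite{Keller80} had shown that the orthonormal sequence cannot simply be omitted, and his example was generalized in \cite{GrossKunzi}.

The physical meaning of Sol\`er's hypothesis is unclear. Moretti and Oppio, who use Poincar\'e symmetry to pass from $\R$ and $\bH$ to $\C$ \cite{MO1,MO2}, count it as a defect that neither the Galilei nor the Poincar\'e group plays any role in it \cite[\S1.3]{MO2}. Cassinelli and Lahti \cite{CL} reduce it in part to symmetry, and are left with an assumption for which they have no operational justification; see also \cite{HLP}. The known reformulations \cite{Holland,Mayet,AV} postulate an equivalent configuration of atoms, or automorphisms that are unitary or fix a subspace pointwise, and these supply vectors of equal length directly. A space-time symmetry is given only as an automorphism of the lattice, and it may act non-trivially on the scalars. Other results assume that the scalars have an archimedean ordering or enough square roots \cite{GrossKeller,Wilbur}.

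In this work we derive the trichotomy from states and from space-time symmetry, and we determine which symmetry groups are able to do so.

\subsection{Normal states and the main theorems}
Let $V$ be an infinite-dimensional orthomodular space over a division ring $K$. Let $\LL$ be its lattice of closed subspaces and $\gA$ the ring generated by the projectors $P_M$, $M\in\LL$. A \emph{state} is a normalized positive functional $\omega:\gA\to\R$. It is \emph{normal} if $M\mapsto\omega(P_M)$ is completely additive, and \emph{pure} if it is an extreme point of the set of states. No topology, ordering or valuation is assumed on $K$. Precise definitions are in Section~\ref{sec:prelim}.

\begin{thmA}
The space $V$ is classical if and only if there are a pure normal state $\omega$ and mutually orthogonal $M_1,M_2,\ldots\in\LL$ with $\omega(P_{M_j})>0$ for every $j$. In particular, one pure normal state and one real observable without eigenvalues force $V$ to be classical.
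\end{thmA}

In order to write Born's formula for rays, one needs the quotient
\[
\ip xx^{-1}\ip x{P_Mx}\in K
\]
to depend only on $M$ and on the ray $xK$. If this is so, we call $V$ a \emph{Born space}. All orthomodular spaces over commutative fields are Born spaces, and so are quaternionic Hilbert spaces. In this class the state need not be pure.

\begin{thmB}
Let $V$ be a Born space with a normal state. Then $V$ is non-classical if and only if $\LL$ carries a finitely additive probability measure invariant under all the automorphisms of $\LL$.
\end{thmB}

Thus a paradoxical decomposition of the logic forces it to be a Hilbert lattice. Amenable groups produce no such decomposition, and they force nothing.

\begin{thmC}
Let $G$ be an amenable second countable locally compact group. There is a non-classical Born space $V$ with the following properties.
\begin{itemize}
\item[(a)] $V$ is infinite-dimensional, and its orthogonal families of non-zero vectors are countable.
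\item[(b)] For each $a\ne0$ there is a normal state $\omega_a$ such that $\omega_a(P_M)=1$ if and only if $a\in M$.
\item[(c)] $G$ acts on $\LL$ by automorphisms, and every function $g\mapsto\omega_a(P_{gM})$ is continuous.
\item[(d)] There is a $G$-covariant observable $E$ on the Borel sets of $G$, with $E(A)=0$ if and only if $A$ is a Haar null set.
\end{itemize}
\end{thmC}

\begin{corD}
\begin{itemize}
\item[(a)] A Born space with a normal state and a Lorentz covariant observable on $\R^4\setminus\{0\}$ is classical.
\item[(b)] A second countable locally compact group $G$ is non-amenable if and only if every Born space with a normal state and a $G$-covariant observable on $G$ is classical.
\end{itemize}
\end{corD}

The key result is Proposition~\ref{prop:key}: in a non-classical space with a normal state, every orthogonal sequence in $\gA a$ has a sum, where $a$ is any vector on whose ray the state does not vanish. Its proof uses Sol\`er's theorem and the continuous functional calculus in the representation defined by the state. Theorem~A follows quickly. For Theorem~B we turn the state into a random valuation with finite-dimensional residual spaces, and we prove a zero--one law which makes the normalized residual dimensions asymptotically invariant. Theorem~C comes from twisting a Keller space by an ergodic action.

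Residual spaces, their finite dimension, and the lifting of measures from them were introduced for spaces over a given valued field by Keller and by Gross and K\"unzi \cite{Keller80,GrossKunzi,Keller90}. Here the valuations have to be constructed. The use of auxiliary closed subspaces to produce vectors with prescribed coefficients goes back to \cite{Wilbur,Soler}.

\subsection{Physical significance}
The hypothesis of Theorem~A holds for a pure state of a particle whose position is measured. Corollary~D(a) applies to the four-momentum of a relativistic system. It requires neither continuity of the action, nor invariance of the state, nor a spectral condition. For the elementary systems of non-negative squared mass treated in \cite{MO1,MO2}, the same symmetry then reduces $\R$ and $\bH$ to $\C$.

The Galilei group is amenable. Pushing $E$ forward along an orbit map, Theorem~C gives a non-classical logic with Galilei covariant position and velocity observables, whose distributions are absolutely continuous. We do not propose it as a physical model. It shows that Piron's axioms, a strong set of states, continuous spectra and non-relativistic covariance together do not imply Sol\`er's hypothesis.

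Two limitations should be stated. Our states are functionals on $\gA$, so they assign probabilities also to sequences of measurements. In a classical separable space every $\sigma$-additive probability measure on $\LL$ extends to such a functional, by Gleason's theorem (see \cite{MO3} for $\bH$), but we do not prove Theorems~A and~B for mere measures on $\LL$. Moreover, Theorem~A holds for every division ring, whereas we prove Theorem~B only for Born spaces.

\section{Orthomodular spaces and their states}\label{sec:prelim}
This section fixes the notation and lists the known results that we use.

\subsection{Orthomodular spaces}
Let $K$ be a division ring with an involution $\lambda\mapsto\lambda^*$. Let $V$ be a right $K$-vector space with a non-degenerate Hermitian form $\ip\cdot\cdot$, linear in the second variable. A subspace $M$ is \emph{closed} if $M=M^{\perp\perp}$. The space is \emph{orthomodular} if $V=M\oplus M^\perp$ for every closed $M$. Then $\ip xx\neq0$ for $x\ne0$, and each closed subspace has a projector $P_M$. We write $P_x$ for $P_{xK}$. The closed subspaces form a complete orthomodular lattice $\LL$, in which meets are intersections. The sum of a closed subspace and a finite-dimensional one is closed \cite[\S1]{Holland}.

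\textit{All orthomodular spaces in this paper are infinite-dimensional.}

Given $a\ne0$ and $\alpha=\ip aa$, we may replace the form by $\alpha^{-1}\ip\cdot\cdot$ and the involution by $\lambda\mapsto\alpha^{-1}\lambda^*\alpha$. This \emph{rescaling} achieves $\ip aa=1$ and changes neither $\LL$ nor adjoints of operators. We call $V$ \emph{classical} if, up to rescaling, it is a Hilbert space over $\R$, $\C$ or $\bH$.

\begin{theorem}[Sol\`er \cite{Soler}]\label{thm:soler}
An orthomodular space containing an infinite orthonormal sequence is classical.
\end{theorem}

An \emph{automorphism} of $\LL$ is a bijection preserving the order and $\perp$. By the fundamental theorem of projective geometry and the uniqueness of the form representing a polarity \cite{MM,Holland,CL}, it is induced by an additive bijection $g$ of $V$ such that
\begin{equation}\label{eq:wigner}
g(x\lambda)=(gx)\sigma(\lambda),\qquad \ip{gx}{gy}=\kappa\,\sigma(\ip xy),
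\end{equation}
for an automorphism $\sigma$ of $K$ and some $\kappa\ne0$. For each $\lambda\neq0$, the map $x\mapsto(gx)\lambda$ has the same form and induces the same automorphism.

An \emph{observable} on a measurable space $\mathcal X$ is a map $E$ from its measurable sets to $\LL$ such that $E(\mathcal X)=V$, disjoint sets go to orthogonal subspaces, and countable unions go to joins. An \emph{eigenvalue} is a point $p$ with $E(\{p\})\ne0$. If a group $G$ acts on $\mathcal X$, and acts on $\LL$ by automorphisms, then $E$ is \emph{$G$-covariant} when $gE(A)=E(gA)$ for all $g$ and $A$.

\begin{lemma}\label{lem:born}
Let $V$ be a Born space with $\operatorname{char}K\ne2$ and $\ip aa=1$. Then $F=\{\lambda\in K:\lambda^*=\lambda\}$ is a central subfield of $K$, and $\dim_FK\le4$.
\end{lemma}
\begin{proof}
Replacing $x$ by $x\lambda$ conjugates the Born quotient by $\lambda$, so all these quotients are central. For $w\perp a$ we have $\ip a{P_{a+w}a}=(1+\ip ww)^{-1}$, hence $\ip ww$ is central. Applying this to $w\lambda$ shows that $\lambda^*\lambda$ is central for every $\lambda$. So is $\lambda+\lambda^*=(1+\lambda)^*(1+\lambda)-1-\lambda^*\lambda$. A non-commutative division ring of characteristic different from $2$ whose symmetric elements are central is a quaternion algebra with its standard conjugation \cite{Dieudonne}.
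\end{proof}

\subsection{Normal states}
Let $\gA$ be the algebra generated by the $P_M$ over the prime field of $K$. It is closed under adjoints.

\begin{definition}
A \emph{state} is an additive map $\omega:\gA\to\R$ with $\omega(I)=1$, $\omega(T^*)=\omega(T)$ and $\omega(T^*T)\ge0$ for all $T$. It is \emph{normal} if $\omega(P_M)=\sum_j\omega(P_{M_j})$ whenever $M$ is the join of an orthogonal family $(M_j)$.
\end{definition}

If a state exists, then $\operatorname{char}K=0$ and the state is $\Q$-linear. The GNS construction gives a real Hilbert space $\sH$, with scalar product $(\cdot\,|\,\cdot)$, a $^*$-representation $\pi$ of $\gA$ and a cyclic vector $\xi_\omega$. Each $p_M=\pi(P_M)$ is an orthogonal projection, so $\pi$ takes values in the bounded operators.

\begin{lemma}\label{lem:normal}
Let $\omega$ be normal. If $M_n\uparrow M$ or $M_n\downarrow M$ in $\LL$, then $p_{M_n}\to p_M$ strongly. Moreover, $p_{aK}\ne0$ for some $a\ne0$.
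\end{lemma}
\begin{proof}
Taking relative orthocomplements, we may assume $M_n\downarrow0$. The products $U$ of reflections $I-2P_N$ are unitary and span $\gA$. Since $U^*M_n\downarrow0$, normality gives $\|p_{M_n}\pi(U)\xi_\omega\|^2=\omega(P_{U^*M_n})\to0$. For the last assertion, apply normality to a maximal orthogonal family of rays.
\end{proof}

\subsection{Bounded vectors}\label{sub:bounded}
\textit{From here to the end of Section~\ref{sec:means} we fix a normal state $\omega$, a vector $a$ with $\sH_a:=p_{aK}\sH\ne0$, and a unit vector $\eta\in\sH_a$. We rescale the form so that $\ip aa=1$.}

Put $V_b=\gA a$ and $K_b=\{c\in K:ac\in V_b\}$. For $x=Ta\in V_b$ define
\[
\hat x=\pi(T)|_{\sH_a}:\sH_a\longrightarrow\sH .
\]
This depends only on $x$, because $Ta=0$ implies $TP_a=0$. For $c\in K_b$ put $\hat c=\widehat{ac}$, which is an operator on $\sH_a$. If $x=Ta$, $y=Sa$ and $ac=Ra$, then $xc=TP_aRa$ and $a\ip xy=P_aT^*Sa$. Hence $xc\in V_b$, $\ip xy\in K_b$, and
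\[
\widehat{xc}=\hat x\hat c,\qquad \widehat{\ip xy}=\hat x^*\hat y .
\]
So $K_b$ is a $^*$-subring of $K$ containing $\Q$, represented on $\sH_a$ by $c\mapsto\hat c$. If $x\in V_b\cap M$, the range of $\hat x$ lies in $p_M\sH$. Finally, let $w\perp a$ and $s=\ip ww$. From $P_{a+w}a=(a+w)(1+s)^{-1}$ we obtain
\begin{equation}\label{eq:bounded}
(1+s)^{-1}\in K_b,\qquad w(1+s)^{-1}\in V_b .
\end{equation}

\section{Summable sequences and pure states}\label{sec:pure}
There is no topology on $V$, so we define sums by their coefficients. \textit{When an orthogonal sequence is called $(x_j)$, we write $s_j=\ip{x_j}{x_j}$, and $N_n$ denotes the closed span of the $x_j$ with $j\ge n$.} Note that $N_n\downarrow0$.

\begin{definition}
An orthogonal sequence $(x_j)$ is \emph{summable} if there is $y\in V$ with $\ip{x_j}y=s_j$ for all $j$. There is then exactly one such $y$ in $N_1$, called the \emph{sum}.
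\end{definition}

Summability is unaffected by discarding finitely many terms, or by passing from $(x_j)$ to $(x_jc)$ with $c\ne0$.

\subsection{Two lemmas on sums}

\begin{lemma}\label{lem:limit}
Let $(x_j)$ be an orthogonal sequence in $a^\perp$, and put $t_k=(1+s_1+\dots+s_k)^{-1}\in K_b$. If $(x_j)$ is not summable, then $\hat t_k\to0$ strongly. If it has sum $y$, then $\hat t_k\to\hat t$ strongly, where $t=(1+\ip yy)^{-1}$.
\end{lemma}
\begin{proof}
Let $M_k$ be the span of the vectors $x_j-as_j$ with $j\le k$, and let $M=\bigvee_kM_k$. The vector $v_k=a+x_1+\dots+x_k$ is orthogonal to $M_k$, and $a-v_kt_k\in M_k$. Thus $t_k=\ip a{P_{M_k^\perp}a}$. By Lemma~\ref{lem:normal}, $\hat t_k\to\hat t$ strongly, where $t=\ip au=\ip uu$ and $u=P_{M^\perp}a\in aK+N_1$.

If $u\ne0$, write $ut^{-1}=a+y$ with $y\in N_1$. Since $a+y\perp M$, the vector $y$ is the sum of $(x_j)$, and $t=\ip uu$ gives $t=(1+\ip yy)^{-1}$. Conversely, if $(x_j)$ has sum $y$, then $a+y$ is orthogonal to $M$ but not to $a$, so $u\ne0$.
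\end{proof}

\begin{lemma}\label{lem:tail}
If $(x_j)$ is summable, there are closed subspaces $Z_j\downarrow0$ such that $x_j-as_j\in Z_j$ for all large $j$.
\end{lemma}
\begin{proof}
Choose $n$ with $a\notin N_n$. Adding to the sum a multiple of $P_{N_n^\perp}a$, we get a vector $y$ with $\ip ya=1$ and $\ip y{x_j}=s_j$ for $j\ge n$. Put $Z_j=(aK+N_j)\cap y^\perp$. As the sum $aK+N_n$ is direct, $\bigcap_jZ_j=aK\cap y^\perp=0$.
\end{proof}

\subsection{The dichotomy}

\begin{proposition}\label{prop:arch}
If $\hat c$ is injective for every non-zero $c\in K_b$, then $V$ is classical.
\end{proposition}
\begin{proof}
Let $(e_j)$ be any infinite orthogonal sequence of non-zero vectors in $a^\perp$. We show that its closed span contains a vector $y$ with $\ip yy=1$. Splitting one such sequence into infinitely many subsequences then yields an orthonormal sequence, and Theorem~\ref{thm:soler} applies.

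\textit{Step I.} By \eqref{eq:bounded} we may assume $e_j\in V_b$. Put $c_j=\ip{e_j}{e_j}$. The operator $\hat c_j$ is positive and injective, so $\hat c_j(\hat c_j+\delta)^{-1}\to1$ strongly as $\delta\downarrow0$. Fix a small $\delta$ and approximate $r\mapsto(r+\delta)^{-1/2}$ uniformly on the spectrum of $\hat c_j$ by a polynomial $f_j$ with rational coefficients. By the continuous functional calculus, we can arrange that $z_j=e_jf_j(c_j)\in V_b$ satisfies
\[
\|\hat z_j\|\le1,\qquad\|\hat z_j\eta\|\ge\tfrac12 .
\]

\textit{Step II.} Define recursively
\[
\beta_0=1,\qquad x_j=z_j\beta_{j-1},\qquad\beta_j=\beta_{j-1}-\ip{x_j}{x_j}.
\]
The $\beta_j$ are symmetric elements of $K_b$. If $0\le\hat\beta_{j-1}\le1$, then $0\le\hat\beta_{j-1}-\hat\beta_{j-1}^2\le\hat\beta_j\le\hat\beta_{j-1}$. Hence $\hat\beta_j$ decreases strongly to an operator $b$ with $0\le b\le1$. For $\xi\in\sH_a$ we have $\sum_j\|\hat z_j\hat\beta_{j-1}\xi\|^2\le\|\xi\|^2$, so $\hat z_jb\xi\to0$. If $b$ had dense range, then $\hat z_j\eta$ would tend to $0$. Therefore $b$ has a non-trivial kernel.

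\textit{Step III.} Apply Lemma~\ref{lem:limit} to $(x_j)$. Here $t_k=(2-\beta_k)^{-1}$, so $\hat t_k\to(2-b)^{-1}\ne0$. Thus $(x_j)$ has a sum $y$, and $t=(1+\ip yy)^{-1}$ satisfies $2\hat t-1=b(2-b)^{-1}$. This operator is not injective. By hypothesis $2t-1=0$, that is, $\ip yy=1$.
\end{proof}

\begin{proposition}\label{prop:key}
If $V$ is not classical, then every orthogonal sequence in $V_b$ is summable.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:arch} there are non-zero $c\in K_b$ and $\xi\in\sH_a$ with $\hat c\xi=0$. Let $(x_j)$ be an orthogonal sequence in $V_b$. Since $p_{N_n}\xi\to0$, there is $n$ such that $u=P_{N_n^\perp}a\in V_b$ satisfies $\hat u\xi\ne0$. Put $\alpha=\ip uu$ and
\[
M_k=\operatorname{span}\{x_j-u\alpha^{-1}c^*s_j:n\le j\le k\},\qquad M=\textstyle\bigvee_kM_k .
\]
The vector $v_k=u+(x_n+\dots+x_k)c$ lies in $V_b\cap M_k^\perp$, and $\hat v_k\xi=\hat u\xi$. Hence $p_{M_k}\hat u\xi=0$ for all $k$, and so $p_M\hat u\xi=0$. It follows that $u\notin M$. The vector $w=P_{M^\perp}u$ therefore satisfies
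\[
\ip w{x_j}=\rho s_j\quad(j\ge n),\qquad\text{where }\rho=\ip wu\alpha^{-1}c^*\ne0 .
\]
The vector $w(\rho^*)^{-1}$ shows that $(x_j)_{j\ge n}$ is summable.
\end{proof}

\subsection{Pure states}

\begin{proof}[Proof of Theorem A]
In a classical space the projectors have no non-trivial closed invariant real subspace. So $T\mapsto\operatorname{Re}\ip x{Tx}$ is a pure normal state for every unit vector $x$. Take for the $M_j$ infinitely many orthogonal rays, none orthogonal to $x$.

Conversely, let $\omega$ be pure and normal, with $\omega(P_{M_j})>0$ for all $j$. Then $\pi$ is irreducible. Its commutant is $\R$, $\C$ or $\bH$, and $\pi(\gA)$ is strongly dense in the algebra of all bounded operators linear over the commutant \cite{Li}. That algebra contains a contraction sending $\eta$ to a unit vector of $p_{M_j}\sH\neq0$. By Kaplansky's density theorem for real algebras \cite{Li}, there are $T_j\in\gA$ such that $x_j=P_{M_j}T_ja$ satisfies
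\[
\|\hat x_j\|\le1,\qquad\|\hat x_j\eta\|\ge\tfrac12 .
\]
Suppose that $V$ is not classical. Then $(x_j)$ is summable by Proposition~\ref{prop:key}. Take $Z_j$ as in Lemma~\ref{lem:tail}, and put $z_j=x_j-as_j\in V_b$. For large $j$,
\[
\|\hat x_j\eta\|^2=(\eta\,|\,\hat s_j\eta)=(\eta\,|\,\hat x_j\eta)-(\eta\,|\,\hat z_j\eta)\le\|p_{M_j}\eta\|+2\|p_{Z_j}\eta\| .
\]
The right-hand side tends to $0$, a contradiction.

Finally, a real observable without eigenvalues has a non-atomic distribution in the state $\omega$. So there are infinitely many disjoint Borel sets of positive probability.
\end{proof}

\section{Residual dimensions and invariant measures}\label{sec:means}
\textit{In this section, up to the proof of Theorem B, $V$ is a non-classical Born space.} Let $F$ be the field of Lemma~\ref{lem:born}, and put $F_b=F\cap K_b$. We use the symmetric $F$-bilinear form
\[
(x,y)=\tfrac12(\ip xy+\ip yx).
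\]
It satisfies $(x,x)=\ip xx$, and it takes values in $F_b$ on $V_b$.

\subsection{Random valuations}
Let $\VV$ be the set of valuations of $F$, including the trivial one; see \cite{EP} for the facts used here. A valuation $v$ is identified with its ring $O_v$, has maximal ideal $\gm_v$, and is written multiplicatively as $|\cdot|_v$. A valuation $w$ is a \emph{coarsening} of $v$ if $O_w\supset O_v$. The coarsenings of $v$ are totally ordered, and $w\mapsto\gm_w$ is a bijection from them onto the prime ideals of $O_v$. For $c\in F^\times$, let $v[c]$ be the coarsening with ring $O_v[c,c^{-1}]$.

The set $\VV$ is closed in $\{0,1\}^F$, hence compact. We equip it with the $\sigma$-algebra generated by the clopen sets $\{v:c\in O_v\}$.

The operators $\hat c$ with $c\in F_b$ are self-adjoint and commute. The spectral theorem gives a probability space $(\Sigma,\mu)$ and a ring homomorphism $c\mapsto\tilde c$ from $F_b$ to the bounded measurable real functions on $\Sigma$, with $(\eta\,|\,\hat c\eta)=\int\tilde c\,d\mu$. If $\hat c\ge0$, then $\tilde c\ge0$.

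\begin{lemma}\label{lem:nu}
There is a probability measure $\nu$ on $\VV$ such that
\[
\nu\{|c|_v\le1\}=1,\qquad\nu\{|c|_v<1\}=\mu\{\tilde c=0\}\qquad(c\in F_b).
\]
\end{lemma}
\begin{proof}
For $\chi\in\Sigma$, the set $\{c\in F_b:\tilde c(\chi)=0\}$ is a prime ideal. By Chevalley's extension theorem it equals $\gm_v\cap F_b$ for some $v=v(\chi)$ with $O_v\supset F_b$. Extend $\mu$ to a finitely additive measure on all subsets of $\Sigma$, and take its image under $\chi\mapsto v(\chi)$ on the algebra of clopen subsets of $\VV$. By compactness this image is countably additive, so it extends to the $\sigma$-algebra.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $m$ be a probability measure on $\VV$ for which $\Q\subset O_v$ almost surely. Let $f\in F[q_1,\ldots,q_k]$ and $\vep>0$. There is $q\in\Z^k$ such that, with probability at least $1-\vep$, the value $|f(q)|_v$ is the largest of the values of the coefficients of $f$.
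\end{lemma}
\begin{proof}
Assume $f\ne0$. For fixed $v$, divide $f$ by a largest coefficient and reduce modulo $\gm_v$. We get a non-zero polynomial over a field of characteristic $0$. It vanishes on a fraction at most $(\deg f)/N$ of $\{1,\ldots,N\}^k$. Take $N$ large and apply Fubini's theorem.
\end{proof}

\begin{lemma}\label{lem:size}
Let $(x_j)$ be an orthogonal sequence of non-zero vectors in $a^\perp$, and let $c\in F^\times$.
\begin{itemize}
\item[(a)] If $\nu\{|s_j|_v<1\text{ for all }j\}>0$, then $(x_j)$ is summable.
\item[(b)] If $(x_j)$ is summable, then $\nu\{|s_j|_v>1\}\to0$.
\item[(c)] If all $x_j$ lie in $V_b$, then $\nu\{|s_j|_v\ge|c|_v^2\}\to0$.
\item[(d)] In every case, $\nu\{s_j\text{ is a unit for }v[c]\}\to0$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) On the given event, $|1-t_k|_v<1$ for the elements $t_k$ of Lemma~\ref{lem:limit}. By Lemma~\ref{lem:nu}, $\mu\{\tilde t_k=1\}$ is bounded away from $0$. So $\hat t_k$ does not tend to $0$.

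(b) Put $r_j=s_j(1+s_j)^{-1}=\ip a{P_{x_j-as_j}a}\in F_b$. With $Z_j$ as in Lemma~\ref{lem:tail}, we have for large $j$
\begin{equation}\label{eq:r}
0\le\tilde r_j\le1,\qquad\int\tilde r_j\,d\mu\le\|p_{Z_j}\eta\|^2\longrightarrow0 .
\end{equation}
If $|s_j|_v>1$, then $|1-r_j|_v<1$, and the latter event has probability $\mu\{\tilde r_j=1\}\to0$.

(c) Let $n_j$ be arbitrary positive integers. By Proposition~\ref{prop:key}, both $(x_jc^{-1})$ and $(x_jn_jc^{-1})$ are summable. Let $r_j$ and $r_j'$ be the elements attached to these sequences in (b). Then
\[
r_j'\,\bigl(1+(n_j^2-1)r_j\bigr)=n_j^2r_j .
\]
For fixed $j$, as $n_j\to\infty$, the function $\tilde r_j'$ tends pointwise to the indicator of $\{\tilde r_j\ne0\}$. Choosing the $n_j$ large enough and applying \eqref{eq:r} to $r_j'$, we get $\mu\{\tilde r_j\neq0\}\to0$. Hence $\nu\{|r_j|_v<1\}\to1$. Finally, $|r_j|_v<1$ implies $|s_jc^{-2}|_v<1$.

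(d) Put $\theta_v=\min(|c|_v,|c|_v^{-1})$. If $s_j$ is a unit for $v[c]$, then $\theta_v^n\le|s_j|_v\le\theta_v^{-n}$ for some $n$. So there is $k\in\Z$ with $\theta_v^2\le|s_jc^{2k}|_v\le1$. For this $k$, the scalar $f_{jk}=c^k(1+s_jc^{2k})^{-1}$ satisfies $|s_jf_{jk}^2|_v\ge\theta_v^2$. Also, $x_jf_{jk}\in V_b$ for every $k$, by \eqref{eq:bounded}.

Restrict $k$ to a large finite range and apply Lemma~\ref{lem:generic}. We obtain a non-zero integer combination $f_j$ of the $f_{jk}$ with
\[
\nu\{|s_jf_j^2|_v\ge\theta_v^2\}\ge\nu\{s_j\text{ is a unit for }v[c]\}-1/j .
\]
The left-hand side tends to $0$, by (c) applied to $(x_jf_j)$ with $c$ and with $c^{-1}$.
\end{proof}

\subsection{Residual dimensions}
Fix a countable group $\Gamma$ of automorphisms of $\LL$ and a countable $\Gamma$-invariant sub-ortholattice $\LL_0$. We require that $\LL_0$ contain the following rays:
\begin{itemize}
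\item the ray $aK$;
\item infinitely many linearly independent rays not orthogonal to $a$;
\item for each $g\in\Gamma$, a ray orthogonal neither to $aK$ nor to $g(aK)$.
\end{itemize}
Every countable subset of $\LL$ lies in such an $\LL_0$. Let $\gA_0$ be the $\Q$-algebra generated by the $P_M$ with $M\in\LL_0$, and put $Y=\gA_0a$. For $M\in\LL_0$ consider the countable matrix
\[
\mathsf G(M)=\bigl((x,P_My)\bigr)_{x,y\in Y}.
\]
Its entries are among those of $\mathsf G(V)$. Call $w\in\VV$ \emph{admissible} if $O_w$ contains all the entries of $\mathsf G(V)$. In that case let $d_w(M)\in\{0,1,\ldots,\infty\}$ be the rank of $\mathsf G(M)$ modulo $\gm_w$. We have $d_w(V)\ge1$ and
\begin{equation}\label{eq:add}
d_w(M\vee N)=d_w(M)+d_w(N)\qquad\text{if }M\perp N .
\end{equation}
Indeed, $\mathsf G(M\vee N)=\mathsf G(M)+\mathsf G(N)$ gives one inequality. The rows and columns indexed by $P_MY\cup P_NY$ form a block diagonal submatrix, which gives the other.

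\begin{lemma}\label{lem:finite}
Let $c\in F^\times$. For $\nu$-almost every $v$, the valuation $v[c]$ is admissible and $d_{v[c]}(V)<\infty$.
\end{lemma}
\begin{proof}
Admissibility follows from Lemma~\ref{lem:nu}. Suppose that $d_{v[c]}(V)=\infty$ with probability greater than some $\delta>0$. Let $W\ni a$ be a finite-dimensional subspace. The matrix $((x,P_Wy))_{x,y\in Y}$ has entries in $F_b$ and rank at most $\dim_FW<\infty$. So, almost surely on that event, some $(P_{W^\perp}x,P_{W^\perp}y)$ with $x,y\in Y$ is a unit for $v[c]$.

Choose $y_1,\ldots,y_k\in P_{W^\perp}Y$ such that, with probability greater than $\delta$, some $(y_i,y_l)$ is a unit for $v[c]$. Almost surely all $(y_i,y_l)$ lie in $O_v$. Apply Lemma~\ref{lem:generic} to the polynomial $(\sum q_iy_i,\sum q_iy_i)$. It gives $x\in W^\perp$ such that $\ip xx$ is a unit for $v[c]$ with probability greater than $\delta$. Adding $x$ to $W$ and repeating, we obtain a sequence contradicting Lemma~\ref{lem:size}(d).
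\end{proof}

We now select a coarsening by prescribing a bound on its dimension. For $D\ge1$, let $I_D$ be the set of minors of order $D+1$ of $\mathsf G(V)$. It contains non-zero elements, because $Y$ spans an infinite-dimensional anisotropic space. For $v\in\VV$ put
\[
\gp_D(v)=\{f\in F:|f|_v^k\le|i|_v\text{ for some }k\ge1\text{ and }i\in I_D\}.
\]
If $1\notin\gp_D(v)$, then $\gp_D(v)$ is a proper radical ideal of $O_v$, hence a prime ideal. The corresponding valuation $v_D$ is the coarsest coarsening of $v$ whose maximal ideal contains $I_D$. Let $\VV_D$ be the set of those $v$ for which $v_D$ is defined and admissible. For $v\in\VV_D$ we have $1\le d_{v_D}(V)\le D$. Define
\[
\tau_D(v,M)=\frac{d_{v_D}(M)}{d_{v_D}(V)}\quad\text{if }v\in\VV_D,\qquad\tau_D(v,M)=0\quad\text{otherwise}.
\]
Let $\mathcal T_D$ be the $\sigma$-algebra generated by the events $\{f\in\gp_{D'}(v)\}$ with $f\in F^\times$ and $D'\ge D$. These $\sigma$-algebras decrease, and $\tau_D(\cdot,M)$ is $\mathcal T_D$-measurable.

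If $v$ has an admissible coarsening $w$ with $d_w(V)\le D$, then $I_D\subset\gm_w$, so $v_D$ is defined and is a coarsening of $w$. By Lemma~\ref{lem:finite}, the measure $\nu$ therefore has the following property:
\begin{equation}\label{eq:tame}
\begin{gathered}
\text{for each $c\in F^\times$, almost surely, for all large $D$,}\\
\text{$v\in\VV_D$ and $c$ is a unit for $v_D$.}
\end{gathered}
\end{equation}

\subsection{The invariant measure}

\begin{proposition}\label{prop:asym}
For all $g\in\Gamma$ and $M\in\LL_0$,
\[
\lim_{D\to\infty}\int\bigl(\tau_D(v,gM)-\tau_D(v,M)\bigr)\,d\nu(v)=0 .
\]
\end{proposition}
\begin{proof}
We first transport $\nu$ by $g$, and then show that the two measures agree asymptotically on $\mathcal T_D$.

\textit{Step I.} By the choice of $\LL_0$, there is $S\in\gA_0$ such that $u=Sa$ spans $g(aK)$. Represent $g$ as in \eqref{eq:wigner}, with $ga=u$. Then $\kappa=\ip uu\in F^\times$ is central, so $\sigma$ commutes with the involution and preserves $F$. Thus $g$ is an isomorphism from $(V,\ip\cdot\cdot,a)$ onto $(V,\kappa^{-1}\ip\cdot\cdot,u)$, and $g\gA_0g^{-1}=\gA_0$. Denote by a prime the objects transported by $g$. In particular, $\nu'$ is the image of $\nu$ under $v\mapsto gv$, where $O_{gv}=\sigma(O_v)$, and
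\[
Y'=\gA_0u,\qquad\mathsf G'(M)=\bigl(\kappa^{-1}(x,P_My)\bigr)_{x,y\in Y'},\qquad d'_{gw}(gM)=d_w(M).
\]
Lemmas~\ref{lem:size} and~\ref{lem:finite} hold for the primed objects.

We have $Y'\subset Y$. Since $P_aS^*u=a\kappa$, we also have $Y\kappa\subset Y'$. So each of $\mathsf G(M)$ and $\mathsf G'(M)$ is a submatrix of $\kappa^{-1}$ times the other. Consequently, if $\kappa$ is a unit for $w$, the two notions of admissibility agree at $w$, and $d_w=d_w'$. Apply the primed Lemma~\ref{lem:finite} to the coarser of $v[c]$ and $v[\kappa]$. It follows that $\nu'$, too, has property \eqref{eq:tame}.

For $\nu$-almost every $v$ and all large $D$, the scalar $\kappa$ is therefore a unit both for $(gv)_D$ and for $g(v_D)=(gv)'_D$. Since $I_D\subset\kappa^{-D-1}I_D'$ and $I'_D\subset\kappa^{-D-1}I_D$, each of these two valuations is a coarsening of the other. Hence they coincide, and $\tau_D(gv,gM)=\tau_D(v,M)$. By dominated convergence,
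\begin{equation}\label{eq:step1}
\int\tau_D(v,gM)\,d\nu'(v)-\int\tau_D(v,M)\,d\nu(v)\longrightarrow0 .
\end{equation}

\textit{Step II.} Put $m=\frac12(\nu+\nu')$ and fix $D$. Say that $h\in F^\times$ \emph{decides} a measurable set $A\subset\VV$ at a point $v\in\VV_D$ if
\[
h\in\gm_{v_D}\ \text{ when }v\in A,\qquad h^{-1}\in\gm_{v_D}\ \text{ when }v\notin A .
\]
Let $\mathcal C$ be the class of those $A$ such that, for each $\vep>0$, some $h$ decides $A$ at all points of $\VV_D$ outside a set of $m$-measure less than $\vep$. We claim that $\mathcal T_D\subset\mathcal C$.

Passing from $h$ to $h^{-1}$ shows that $\mathcal C$ is closed under complements. Given $h_1$ and $h_2$, Lemma~\ref{lem:generic} provides $h$ with $|h|_v=\max(|h_1|_v,|h_2|_v)$ outside a set of arbitrarily small measure. So $\mathcal C$ is closed under finite intersections. It is clearly closed under limits in measure, and hence it is a $\sigma$-algebra.

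The generators of $\mathcal T_D$ are countable unions of sets
\[
A=\{v:|f|_v^k\le|i|_v\text{ for some }k\ge1\},\qquad f\in F^\times,\quad 0\ne i\in I_{D'},\quad D'\ge D .
\]
Let $v\in\VV_D$. Laplace expansion shows that $i\in\gm_{v_D}$. If $v\in A$, then $|f^k/i|_v\le|i|_v$ for all large $k$. If $v\notin A$, then $|i/f^k|_v^2<|i|_v$ for all $k$. In both cases $f^k/i$ decides $A$ at $v$ for all large $k$. Thus $A\in\mathcal C$, and the claim follows.

\textit{Step III.} We prove that $\bigcap_D\mathcal T_D$ is trivial for $m$. Suppose that it contains a set $A$ with $0<m(A)<1$. Choose an orthogonal sequence of non-zero vectors $e_j\in\{a,u\}^\perp$, and $\vep_j>0$ with $\sum_j\vep_j<\min(m(A),1-m(A))$.

By \eqref{eq:tame} and Step~II, there are $D_j$ and $h_j\in F^\times$ such that the following holds outside a set of $m$-measure less than $\vep_j$. The point $v$ lies in $\VV_{D_j}$, the scalars $\ip{e_j}{e_j}$ and $\kappa$ are units for $v_{D_j}$, and $h_j$ decides $A$ at $v$ with respect to $v_{D_j}$. Put $x_j=e_jh_j$. We obtain sets $A_0\subset A$ and $A_1\subset\VV\setminus A$, both of positive $m$-measure, such that for every $j$
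\[
|s_j|_v<1,\ \ |s_j/\kappa|_v<1\ \text{ on }A_0,\qquad|s_j|_v>1,\ \ |s_j/\kappa|_v>1\ \text{ on }A_1 .
\]
One of $\nu(A_0)$ and $\nu'(A_0)$ is positive. By Lemma~\ref{lem:size}(a) or its primed version, $(x_j)$ is summable. Summability does not depend on the scaling of the form, so Lemma~\ref{lem:size}(b) and its primed version give $\nu(A_1)=\nu'(A_1)=0$. This is a contradiction.

\textit{Step IV.} By Step~III and the reverse martingale theorem, the conditional expectations of $d\nu/dm$ and $d\nu'/dm$ with respect to $\mathcal T_D$ tend to $1$ in $L^1(m)$. Since $\tau_D(\cdot,gM)$ is $\mathcal T_D$-measurable with values in $[0,1]$, we get $\int\tau_D(v,gM)\,d(\nu-\nu')\to0$. Combine this with \eqref{eq:step1}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $V$ be non-classical. Given $\Gamma$ and $\LL_0$, let $\tau(M)$ be the limit of $\int\tau_D(v,M)\,d\nu$ along a free ultrafilter. Then $\tau:\LL_0\to[0,1]$ is additive on orthogonal pairs by \eqref{eq:add}, satisfies $\tau(V)=1$ by \eqref{eq:tame}, and is $\Gamma$-invariant by Proposition~\ref{prop:asym}. The conditions defining an invariant finitely additive probability measure are closed in $[0,1]^{\LL}$, and we have shown that any finitely many of them can be met. By compactness, all of them can be met.

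If $V$ is classical, write $V=M_1\oplus M_2\oplus M_3$ with orthogonal summands of the same Hilbert dimension. Unitaries carry $M_1$ onto $M_2$, onto $M_3$ and onto $M_1\oplus M_2$. An invariant measure would give $\tau(M_1)=\frac13$ and $\tau(M_1)=2\tau(M_1)$, which is absurd.
\end{proof}

\section{Non-classical spaces with a covariant observable}\label{sec:example}
\textit{In this section, up to the proof of Corollary D, $G$ is an amenable second countable locally compact group with a right Haar measure.} The space of Theorem~C will consist of equivariant functions from an ergodic system to a space of Keller type.

\subsection{An ergodic action}
The next lemma is the familiar construction of a time-dependent random walk with trivial tail; compare \cite{Rosenblatt,CW}.

\begin{lemma}\label{lem:ergodic}
There are non-trivial finite groups $S_n=(\Z/2\Z)^{k_n}$ and an action of $\Lambda=\bigoplus_{n\ge1}S_n$ on $\Omega=G\times\prod_{n\ge1}S_n$ with the following properties. It preserves the product of the Haar measures, it is ergodic, and it commutes with the left translations of the first factor.
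\end{lemma}
\begin{proof}
For $f\in L^1(G)$ and a finitely supported probability measure $\theta$, put $(f*\theta)(h)=\sum_\gamma\theta(\gamma)f(h\gamma^{-1})$. The Glicksberg--Reiter property of amenable groups \cite[\S3.7]{Greenleaf} says that $\inf_\theta\|f*\theta\|_1=0$ whenever $\int f=0$. Convolution by $\theta$ is a contraction, so successive convolutions handle finitely many $f$ at once. Using a countable dense set of such functions, we can choose $\theta_1,\theta_2,\ldots$ with dyadic rational weights such that
\begin{equation}\label{eq:reiter}
\lim_{n\to\infty}\|f*\theta_{k+1}*\dots*\theta_n\|_1=0\qquad\text{for all $k$ and all $f$ with }\textstyle\int f=0 .
\end{equation}
Write $\theta_n$ as the image of the uniform measure under a map $\gamma_n:S_n\to G$.

For $z=(h,y)\in\Omega$ put $H_n(z)=h\gamma_1(y_1)\cdots\gamma_n(y_n)$. For $s\in\Lambda_n:=S_1\oplus\dots\oplus S_n$, let $sz$ be the unique point with second coordinate $y+s$ and $H_n(sz)=H_n(z)$. This does not depend on $n$ and defines an action of $\Lambda$. It commutes with left translations. On cylinders it acts on $G$ by right translations, so it preserves the measure.

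Let $\phi$ be a bounded invariant function. Its average over $y_{k+1},y_{k+2},\ldots$ is $\Lambda_k$-invariant, so it has the form $\psi_k\circ H_k$, with $\|\psi_k\|_\infty\le\|\phi\|_\infty$. For $n>k$,
\[
\int f\psi_k=\int(f*\theta_{k+1}*\dots*\theta_n)\,\psi_n .
\]
By \eqref{eq:reiter}, each $\psi_k$ is constant. Since $\psi_k\circ H_k\to\phi$ almost everywhere, $\phi$ is constant.
\end{proof}

\subsection{A Keller space with symmetries}
For $r\in\Lambda$, let $\ell(r)$ be the least $n\ge1$ with $r\in\Lambda_n$. Consider the rational function field $k=\Q(X_r:r\in\Lambda)$, on which $\Lambda$ acts by $s(X_r)=X_{r+s}$.

Order the field $\R(\epsilon_1,\epsilon_2,\ldots)$ so that each $\epsilon_j$ is positive and infinitesimal over $\R(\epsilon_1,\ldots,\epsilon_{j-1})$. Choose algebraically independent positive real numbers $\rho_r$, $r\in\Lambda$. For $n\ge1$, the substitution
\[
X_r\mapsto\rho_r\quad(r\in\Lambda_n),\qquad X_r\mapsto\rho_r\epsilon_{\ell(r)}\quad(r\notin\Lambda_n)
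\]
embeds $k$ in this ordered field, and so defines an ordering $\le_n$ of $k$. Let $O_n$ be the ring of finite elements for $\le_n$, let $\gm_n$ be the ideal of infinitesimals, and let $\st_n:O_n\to\R$ be the standard part. Distinct monomials cannot cancel in leading order, so $O_n$ is the ring of a monomial valuation. This gives the following facts.
\begin{itemize}
\item[(i)] The ideals $\gm_n$ decrease, and each non-zero element is a unit of $O_n$ for all large $n$.
\item[(ii)] If $r\notin\Lambda_n$, then $X_rf^2$ is never a unit of $O_n$.
\item[(iii)] $\Lambda_n$ preserves $O_n$, because $\ell(r+s)=\ell(r)$ for $s\in\Lambda_n$ and $r\notin\Lambda_n$.
\item[(iv)] $\st_n$ takes values in $\Q(\rho_r:r\in\Lambda)$, where $2$ is not a square.
\end{itemize}
By (i), all these orderings and valuations define the same topology, in which the $\gm_n$ form a base at $0$. The completion $\bar k$ is a separable, completely metrizable field. The orderings, the valuations and the action of $\Lambda$ extend to $\bar k$, and (i)--(iv) remain true. Put
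\[
W=\{\xi\in\bar k^\Lambda:X_r\xi_r^2\to0\},\qquad\ip\xi\zeta=\sum_rX_r\xi_r\zeta_r .
\]
The form is positive definite for every $\le_n$. With the subgroups $\{\xi:\ip\xi\xi\in\gm_n\}$ as a base at $0$, the space $W$ is separable and complete, and the form is continuous. The group $\Lambda$ acts continuously by $(s\xi)_r=s(\xi_{r+s})$, and $\ip{s\xi}{s\zeta}=s(\ip\xi\zeta)$.

The following lemma is the argument of \cite{Keller80,GrossKunzi} in the present setting.

\begin{lemma}\label{lem:keller}
Let $(\zeta_j)$ be an orthogonal family of non-zero vectors of $W$.
\begin{itemize}
\item[(a)] At most $|\Lambda_n|$ of the scalars $\ip{\zeta_j}{\zeta_j}$ are units of $O_n$.
\item[(b)] For each $\xi\in W$, the series $\sum_j\zeta_j\ip{\zeta_j}\xi/\ip{\zeta_j}{\zeta_j}$ converges unconditionally. Its sum $Q\xi$ satisfies $\ip{Q\xi}{Q\xi}\le_n\ip\xi\xi$ for all $n$.
\end{itemize}
\end{lemma}
\begin{proof}
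(a) Suppose that $\ip\zeta\zeta$ is a unit of $O_n$. By positivity, every $X_r\zeta_r^2$ lies in $O_n$. By (ii), it lies in $\gm_n$ if $r\notin\Lambda_n$. Hence $\zeta\mapsto(\st_n\zeta_r)_{r\in\Lambda_n}$ sends the vectors in question to non-zero vectors of $\R^{\Lambda_n}$ that are orthogonal for the weights $\rho_r$.

(b) For large $n$ we have $\ip\xi\xi\in O_n$. By Bessel's inequality, the squared length of each term lies in $O_n$. By (a), it lies in $\gm_n$ with finitely many exceptions. So the series converges, and Bessel's inequality passes to the limit.
\end{proof}

\subsection{The twisted space}

\begin{proof}[Proof of Theorem C]
Fix a probability measure $\mu$ on $\Omega$ equivalent to the product measure. Let $K$ be the ring of $\Lambda$-equivariant measurable functions $\Omega\to\bar k$. Let $V$ be the set of $\Lambda$-equivariant measurable functions $\Omega\to W$. In both cases we identify functions equal almost everywhere.

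By ergodicity, a non-zero element of $K$ or of $V$ is non-zero almost everywhere. Hence $K$ is a field. With the pointwise operations, $V$ is a $K$-vector space with an anisotropic symmetric form. We give $K$ the trivial involution.

\textit{Step I: property (a).} For a measurable set $B\subset\Omega$, define $u_B(z)_r=1_B(rz)$. Since $X_r\to0$, this is an element of $V$. It is non-zero if $\mu(B)>0$, and disjoint sets give orthogonal vectors. So $V$ is infinite-dimensional.

For each non-zero $f\in V$ there is $n$ such that $\ip ff(z)$ is a unit of $O_n$ with probability greater than $\frac12$. By Lemma~\ref{lem:keller}(a), at most $2|\Lambda_n|$ members of an orthogonal family have this property for a given $n$. So orthogonal families are countable.

\textit{Step II: orthomodularity.} Let $M$ be closed, and let $(f_j)$ be a maximal orthogonal family of non-zero vectors in $M$. For almost every $z$, Lemma~\ref{lem:keller}(b) attaches an operator $Q(z)$ to the family $(f_j(z))$. For $u\in V$, the function $(Pu)(z)=Q(z)u(z)$ is measurable and equivariant, so $Pu\in V$. By continuity of the form on $W$, the vector $Pu$ is orthogonal to $M^\perp$. Hence $Pu\in M$.

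Moreover, $u-Pu$ is orthogonal to every $f_j$, and therefore to $PV$. If $u\in M$, maximality gives $u=Pu$. Thus $PV=M$ and $V=M\oplus M^\perp$, with $P_M=P$. The space $V$ is a Born space because $K$ is commutative. It is not classical because, by (iv), $2$ is not a square in $K$.

\textit{Step III: property (b).} For $a\ne0$ and $T\in\gA$ put
\[
\omega_a(T)=\sum_{n\ge1}2^{-n}\int_\Omega\st_n\!\left(\frac{\ip a{Ta}(z)}{\ip aa(z)}\right)d\mu(z).
\]
If $T$ is a product of projectors, the quotient lies between $-1$ and $1$ for every $\le_n$, by Lemma~\ref{lem:keller}(b) and the Cauchy--Schwarz inequality. So $\omega_a$ is well defined on $\gA$, and it is clearly a state.

Let $M$ be the join of an orthogonal family $(M_i)$. The union of maximal orthogonal families of the $M_i$ is maximal in $M$. Hence $\ip a{P_Ma}(z)=\sum_i\ip a{P_{M_i}a}(z)$ in $\bar k$ almost everywhere. As $\st_n$ is additive and continuous, monotone convergence shows that $\omega_a$ is normal.

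Finally, $\omega_a(P_{M^\perp})=0$ if and only if $\ip a{P_{M^\perp}a}/\ip aa$ lies almost everywhere in $\bigcap_n\gm_n=0$. This happens exactly when $a\in M$.

\textit{Step IV: property (c).} Put $(gu)(z)=u(g^{-1}z)$. Since $G$ commutes with $\Lambda$ and preserves null sets, this is an action on $V$ by semilinear bijections preserving orthogonality. It induces an action on $\LL$.

Fix $M$, with $Q(z)$ as in Step~II. The function $\Psi_n(\xi,z)=\st_n(\ip\xi{Q(z)\xi}/\ip\xi\xi)$ takes values in $[0,1]$, and is measurable in $z$ and continuous in $\xi\ne0$. If $\mu_g$ is the image of $\mu$ under $g^{-1}$, then
\[
\omega_a(P_{gM})=\sum_{n\ge1}2^{-n}\int\Psi_n(a(gz),z)\,d\mu_g(z).
\]
By continuity of translations, $g\mapsto\mu_g$ is continuous in total variation and $g\mapsto a(g\,\cdot)$ is continuous in measure. So this expression is continuous in $g$.

\textit{Step V: property (d).} Let $q:\Omega\to G$ be the first coordinate. For a Borel set $A\subset G$ define
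\[
(P(A)u)(z)_r=1_A(q(rz))\,u(z)_r .
\]
This function is equivariant, and $P(A)$ is a self-adjoint $K$-linear idempotent on $V$. So its range $E(A)$ is closed. We have $P(G)=I$ and $P(A)P(B)=P(A\cap B)$. If $P(A_j)u=0$ for all $j$, then $P(\bigcup_jA_j)u=0$. Hence $E$ is an observable. It is covariant because $q(rg^{-1}z)=g^{-1}q(rz)$. It vanishes on null sets, and $P(A)u_\Omega\ne0$ if $A$ is not null.
\end{proof}

\begin{proof}[Proof of Corollary D]
Let $V$ be a non-classical Born space with a normal state, and let $E$ be a $G$-covariant observable on $\mathcal X$. With $\tau$ as in Theorem~B, $\tau\circ E$ is a $G$-invariant finitely additive probability measure on $\mathcal X$. For $\mathcal X=G$, it gives an invariant mean on the bounded continuous functions, so $G$ is amenable. Together with Theorem~C, this proves (b).

For $\mathcal X=\R^4\setminus\{0\}$, push $\tau\circ E$ forward to the real projective space. Integration of continuous functions then defines a Lorentz invariant Radon probability measure on that space. A boost is diagonalizable with positive eigenvalues, so its only recurrent points are its eigenlines. By Poincar\'e recurrence, almost every point is an eigenline of three given non-trivial boosts along the three spatial axes. These boosts have no common eigenline. This contradiction proves (a).
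\end{proof}

\begin{remark}
If $G$ is not discrete, the space of Theorem~C has no pure normal state, by Theorem~A. Thus purity cannot be dropped from Theorem~A, even in the presence of a continuous Galilei symmetry. Likewise, non-amenability cannot be dropped from Corollary~D, even when every ray is the support of a normal state.
\end{remark}

\end{document}
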